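\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Erw}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\eps}{\varepsilon}

\title{The Arcsine Law and Spitzer's Condition\\ for Markov Random Walks and Strongly Mixing Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a Markov random walk $(M_n,S_n)_{n\ge0}$ with positive recurrent discrete driving chain, Alsmeyer and Buckmann proved that the fraction of positive sums obeys a generalized arcsine law with parameter $\rho$ iff $\Prob(S_n>0)\to\rho$ in the Ces\`aro sense. For $0<\rho<1$, they deduced ordinary convergence of $\Prob(S_n>0)$ when the return times of the chain have finite variance, and left open whether this assumption is needed. We show that it is not. In fact, the three assertions are equivalent for every nontrivial Markov random walk with positive Harris driving chain, and for the partial sums of every strongly mixing stationary sequence that is not a coboundary. No moment condition and no mixing rate is required. Even when Spitzer's condition fails, Sparre Andersen's formula for the number of positive sums remains asymptotically correct. Examples show that positive recurrence cannot be weakened to recurrence, nor strong mixing to ergodicity.
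\end{abstract}

\section{Introduction}

This article relates the limit law of
$$ N_n\ :=\ \sum_{k=1}^n\1_{\{S_k>0\}},\qquad\text{where }S_0:=0,\quad S_k:=X_1+\dots+X_k, $$
to the probabilities $p_n:=\Prob(S_n>0)$ when the increments are dependent. Our main model is a \emph{Markov random walk (MRW)} $(M_n,S_n)_{n\ge0}$. Here $(M_n)_{n\ge0}$, the \emph{driving chain}, is a Markov chain with transition kernel $P$ on a Polish space $\cS$. Given this chain, the $X_n$ are independent, and the law of $X_n$ is a fixed measurable function of $(M_{n-1},M_n)$. Except in Section~\ref{sec:examples}, the chain is positive Harris recurrent, of any period, with stationary law $\pi$. An irreducible positive recurrent chain on a countable set will be referred to as the \emph{discrete case}.

We write $\Prob_\lambda$ when $M_0$ has law $\lambda$, and $\Prob_i$ when $M_0=i$. The successive times $n\ge1$ at which $M_n\in A$ are denoted by $\tau_1(A),\tau_2(A),\dots$. The MRW is \emph{nontrivial} if there is no measurable $g$ with $X_1=g(M_1)-g(M_0)$ $\Prob_\pi$-a.s. For $0<\rho<1$, let $AS(\rho)$ be the law with density
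$$ \frac{\sin(\pi\rho)}{\pi}\,x^{\rho-1}(1-x)^{-\rho},\qquad 0<x<1, $$
and let $AS(0):=\delta_0$, $AS(1):=\delta_1$.

For an ordinary random walk, Spitzer \cite{Spitzer} showed that Ces\`aro convergence of $p_n$ to $\rho$ makes $N_n/n$ converge in law to $AS(\rho)$. That it also forces $p_n\to\rho$ is due to Doney \cite{Doney} for $0<\rho<1$ and to Bertoin and Doney \cite{BD} for $\rho\in\{0,1\}$. Following work of Freedman \cite{Freedman} on additive functionals, Alsmeyer and Buckmann \cite[Theorem 1.1]{AB} treated MRWs in the discrete case, with $\lambda=\delta_i$ and $A=\{i\}$. They proved that assertions (a)--(c) below are equivalent. They also obtained (d), but for $0<\rho<1$ only if $\Erw_i\tau_1(i)^2<\infty$, and the need for this condition is left open in \cite[Remarks 1.7 and 3.3]{AB}. We remove both the moment condition and the countability of $\cS$.

\begin{Theorem}[Arcsine law for Harris driven MRWs]\label{thm:MRW}
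Suppose that the MRW is nontrivial and that its driving chain is positive Harris recurrent. For any initial law $\lambda$, any measurable $A$ with $\pi(A)>0$ and any $\rho\in[0,1]$, the following are equivalent:
\begin{itemize}
\item[(a)] $N_n/n\xrightarrow{d}AS(\rho)$ under $\Prob_\lambda$.
\item[(b)] $n^{-1}\sum_{k=1}^n\Prob_\lambda(S_{\tau_k(A)}>0)\to\rho$.
\item[(c)] Spitzer condition: $n^{-1}\sum_{k=1}^n\Prob_\lambda(S_k>0)\to\rho$.
\item[(d)] Strong Spitzer condition: $\Prob_\lambda(S_n>0)\to\rho$.
\end{itemize}
Their validity depends neither on $\lambda$ nor on $A$.
\end{Theorem}

The Markov property is not essential. A (strictly) stationary sequence $(X_n)_{n\ge1}$ is \emph{strongly mixing} if
$$ \alpha(q)\ :=\ \sup|\Prob(E\cap F)-\Prob(E)\Prob(F)|\ \to\ 0\qquad(q\to\infty), $$
the supremum being over $n\ge1$, $E\in\sigma(X_k:k\le n)$ and $F\in\sigma(X_k:k>n+q)$. It is a \emph{coboundary} if it has the law of $(Y_n-Y_{n-1})_{n\ge1}$ for some stationary $(Y_n)_{n\ge0}$. By a theorem of Schmidt \cite[Theorem 11.8]{Schmidt}, this happens iff $(S_n)_{n\ge0}$ is tight.

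\begin{Theorem}[Arcsine law under strong mixing]\label{thm:mixing}
Let $(X_n)_{n\ge1}$ be stationary, strongly mixing and not a coboundary. Then (a), (c) and (d), with $\Prob$ in place of $\Prob_\lambda$, are equivalent for every $\rho\in[0,1]$.
\end{Theorem}

Our third result does not assume Spitzer's condition. Define $u_k,v_k\ge0$ by
\begin{equation}\label{eq:uv}
\sum_{k\ge0}u_kz^k=\exp\Big(\sum_{k\ge1}\frac{p_k}{k}z^k\Big),\qquad
\sum_{k\ge0}v_kz^k=\exp\Big(\sum_{k\ge1}\frac{1-p_k}{k}z^k\Big).
\end{equation}
The product of these series is $(1-z)^{-1}$, so $(u_kv_{n-k})_{0\le k\le n}$ is a probability vector. For i.i.d.\ increments it is the exact law of $N_n$, by Sparre Andersen's formula \cite{Andersen}.

\begin{Theorem}[Asymptotic Sparre Andersen formula]\label{thm:SA}
In the setting of Theorem~\ref{thm:MRW} (with $\Prob=\Prob_\lambda$) or of Theorem~\ref{thm:mixing},
$$ \lim_{n\to\infty}\Big(\Erw f(N_n/n)-\sum_{k=0}^nf(k/n)\,u_kv_{n-k}\Big)\ =\ 0 $$
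for every continuous $f:[0,1]\to\R$.
\end{Theorem}

\begin{Rem}
The proofs in \cite{AB} rest on the ordinary random walk $(S_{\tau_n(i)})_{n\ge1}$. No such walk is available here in general: the sums over the regeneration cycles of a Harris chain are only one-dependent, and a strongly mixing sequence need not regenerate at all. The usual route to arcsine laws under mixing, through a functional limit theorem, is closed as well, because we assume no domain of attraction. We use neither ladder epochs nor local limit theorems. In particular, Section~\ref{sec:strong} contains an elementary proof of the results of \cite{Doney,BD} for random walks that treats all $\rho\in[0,1]$ at once.
\end{Rem}

\begin{Rem}
Several ingredients come from earlier work. The dichotomy between tightness and dissipation in Lemma~\ref{lem:mixingD} is due to Bradley \cite{Bradley}. Lemma~\ref{lem:conc} is a form of the Kolmogorov--Rogozin inequality \cite{Rogozin}, proved by the antichain argument of Erd\H{o}s \cite{Erdos}. We include proofs of both. The moment computation in Section~\ref{sec:ac} adapts the sampling method of Aurzada, D\"oring and Pitters \cite{ADP} for L\'evy processes. Lemma~\ref{lem:crossing} is related to the bound $O(n^{-1/2})$ of Siegmund-Schultze and von Weizs\"acker \cite{SW} for the level crossing probabilities of a fixed random walk. We need a bound that is uniform in the step distribution, and this is possible in one direction only (Remark~\ref{rem:onesided}).
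\end{Rem}

\begin{Rem}
The remaining hypotheses cannot be dropped. If $S_n=Y_n-Y_0$ with i.i.d.\ continuous $Y_n$, then $p_n=1/2$, but $N_n/n$ is asymptotically uniform. For \emph{every} null recurrent chain on a countable set, Theorem~\ref{thm:MRW} fails for some nontrivial MRW (Proposition~\ref{prop:null}). Among irreducible recurrent chains on countable sets, the theorem therefore characterizes the positive recurrent ones. Ergodicity cannot replace Harris recurrence or strong mixing (Example~\ref{ex:fgn}).
\end{Rem}

\begin{Rem}
Another question, raised in \cite[Remark 1.8]{AB}, is whether the positions of the maximum and minimum of a MRW also obey the arcsine law. In general they do not, even for an i.i.d.\ driving chain (Example~\ref{ex:max}). We do not characterize the MRWs for which they do.
\end{Rem}

The link between (b) and (d) also has a version that does not presuppose convergence.

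\begin{Cor}\label{cor:limsup}
For a nontrivial MRW in the discrete case and any $i\in\cS$, the sequences $\Prob_i(S_n>0)$ and $\Prob_i(S_{\tau_n(i)}>0)$ have the same lower limit and the same upper limit.
\end{Cor}

Section~\ref{sec:decoupling} establishes a decoupling property shared by both models. From it we derive Theorem~\ref{thm:SA} and the equivalence of (a)--(c) in Section~\ref{sec:ac}, and assertion (d) and the corollary in Section~\ref{sec:strong}. The counterexamples are collected in Section~\ref{sec:examples}.

\section{Decoupling of the increments}\label{sec:decoupling}

Let $(\mu_l)_{l\ge0}$ be laws on $\R$. Given $\bl=(l_1,\dots,l_m)\in\N_0^m$, take independent $\xi_1,\dots,\xi_m$, where $\xi_j$ has law $\mu_{l_j}$, and put $t_0:=0$ and
$$ t_j\ :=\ l_1+\dots+l_j,\qquad T_j\ :=\ \xi_1+\dots+\xi_j. $$
We say that $(S_n)_{n\ge0}$ has \emph{property} (D) if the $\mu_l$ can be chosen so that
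\begin{equation}\tag{D}
\lim_{n\to\infty}\ \sup_{\bl:\ t_{\min J}\ge n}\big|\Prob(S_{t_j}>0,\ j\in J)-\Prob(T_j>0,\ j\in J)\big|\ =\ 0
\end{equation}
for every $m\in\N$ and every nonempty $J\subset\{1,\dots,m\}$. An ordinary random walk satisfies (D) with zero error. We shall verify (D) for both of our models.

Strong mixing controls only product events, but this suffices for monotone events. Call $B\subset\R^m$ \emph{increasing} if $B+[0,\infty)^m\subset B$.

\begin{Lemma}\label{lem:monotone}
Let $\eta=(\eta_1,\dots,\eta_m)$ satisfy $|\Prob(E\cap F)-\Prob(E)\Prob(F)|\le a$ for all $j\ge2$, $E\in\sigma(\eta_1,\dots,\eta_{j-1})$ and $F\in\sigma(\eta_j)$. Let $\eta^*$ have the same marginals and independent components. Then, for every increasing Borel set $B$ and every $L\in\N$,
$$ |\Prob(\eta\in B)-\Prob(\eta^*\in B)|\ \le\ m/L+mL^ma. $$
\end{Lemma}

\begin{proof}
Let $F_j$ be the distribution function of $\eta_j$, and let $V_1,\dots,V_m$ be i.i.d.\ uniform on $(0,1)$ and independent of $\eta$. Then
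$$ U_j\ :=\ F_j(\eta_j-)+V_j\big(F_j(\eta_j)-F_j(\eta_j-)\big) $$
is uniform on $(0,1)$, and $\eta_j=F_j^{-1}(U_j)$ a.s. The set $B':=\{u\in(0,1)^m:(F_j^{-1}(u_j))_j\in B\}$ is increasing within $(0,1)^m$ and has volume $\Prob(\eta^*\in B)$. Moreover, $\Prob(\eta\in B)=\Prob(U\in B')$.

Divide the unit cube into $L^m$ half-open cubes $Q$ of side $1/L$. Given $V$, the event $\{U\in Q\}$ has the form $E_1\cap\dots\cap E_m$ with $E_j\in\sigma(\eta_j)$. Applying the hypothesis $m-1$ times and integrating over the independent $V_j$ gives $|\Prob(U\in Q)-L^{-m}|\le ma$.

The cubes form at most $mL^{m-1}$ diagonals $Q,\,Q+L^{-1}(1,\dots,1),\dots$. If a cube meets $B'$, then all later cubes of its diagonal lie in $B'$. So each diagonal has at most one cube that meets both $B'$ and its complement. Hence $B'$ lies between two unions of cubes whose volumes differ by at most $m/L$, and the bound follows.
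\end{proof}

\begin{Lemma}\label{lem:sandwich}
Let $(X_n)_{n\ge1}$ be stationary and strongly mixing, and let $\mu_l$ be the law of $S_l$. For $m\in\N$ and $\eps>0$ there is $x>0$ such that, for all $\bl\in\N_0^m$, $J\subset\{1,\dots,m\}$ and $y\in\R$,
$$ \Prob(T_j>y+x,\ j\in J)-\eps\ \le\ \Prob(S_{t_j}>y,\ j\in J)\ \le\ \Prob(T_j>y-x,\ j\in J)+\eps. $$
\end{Lemma}

\begin{proof}
Choose first $L$ and then $q$ such that $m/L+mL^m\alpha(q)\le\eps/2$. Then choose $x$ with $\Prob(|S_l|>x/(2m))\le\eps/(4m)$ for all $l\le q$. Delete the first $q$ terms of each block, that is, put
$$ \eta_j\ :=\ S_{t_j}-S_{t_{j-1}+\min(q,l_j)}. $$
Lemma~\ref{lem:monotone} applies to $\eta$ with $a=\alpha(q)$. Let $(\xi_j,\eta_j^*)$, $1\le j\le m$, be independent pairs, the $j$th having the law of $(S_{t_j}-S_{t_{j-1}},\eta_j)$. By the choice of $x$, each of the events
$$ \Big\{\max_{j\le m}\Big|S_{t_j}-\sum_{i\le j}\eta_i\Big|>\frac x2\Big\},\qquad\Big\{\max_{j\le m}\Big|T_j-\sum_{i\le j}\eta_i^*\Big|>\frac x2\Big\} $$
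has probability at most $\eps/4$. It remains to apply Lemma~\ref{lem:monotone} to the two increasing sets $\{z:z_1+\dots+z_j>y\pm x/2\text{ for all }j\in J\}$.
\end{proof}

\begin{Lemma}\label{lem:conc}
Let $W,Z_1,\dots,Z_K$ be independent, with the $Z_k$ identically distributed. Suppose that $\Prob(Z_1\le a)\ge\beta$ and $\Prob(Z_1\ge a+z)\ge\beta$ for some $a\in\R$ and $z,\beta>0$. Then every half-open interval $H$ of length $z$ satisfies
$$ \Prob(W+Z_1+\dots+Z_K\in H)\ \le\ (2\beta K)^{-1/2}. $$
\end{Lemma}

\begin{proof}
The law of $Z_1$ can be written as $\beta\nu_-+\beta\nu_++(1-2\beta)\nu_0$, with probability measures $\nu_-$ on $(-\infty,a]$, $\nu_+$ on $[a+z,\infty)$ and $\nu_0$ on $\R$. Generate each $Z_k$ as follows. With probability $2\beta$, draw a pair from $\nu_-\otimes\nu_+$ and select one entry by a fair coin. Otherwise draw from $\nu_0$. The number $B$ of coins used is binomial with parameters $K$ and $2\beta$.

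Condition on everything except the outcomes of the coins. Switching a coin from $-$ to $+$ raises the sum by at least $z$, so the outcomes that put the sum in $H$ form an antichain in $\{-,+\}^B$. By Sperner's theorem, their probability is at most $2^{-B}\binom{B}{\lfloor B/2\rfloor}\le(B+1)^{-1/2}$. Now use Jensen's inequality and $\Erw(B+1)^{-1}\le(2\beta K)^{-1}$.
\end{proof}

\begin{Lemma}\label{lem:mixingD}
If $(X_n)_{n\ge1}$ is stationary and strongly mixing and $(S_n)_{n\ge0}$ is not tight, then $|S_n|\to\infty$ in probability and (D) holds.
\end{Lemma}

\begin{proof}
Let $\mu_r$ be the law of $S_r$ and $c_r$ a median of it. Suppose first that $(S_r-c_r)_{r\ge1}$ is tight. Then the constants
$$ c_{r+s}-c_r-c_s\ =\ (S_r-c_r)+(S_{r+s}-S_r-c_s)-(S_{r+s}-c_{r+s}) $$
are bounded in modulus by some $C$. Fekete's lemma, applied to $C+c_n$ and $C-c_n$, gives $c\in\R$ with $|c_n-cn|\le C$ for all $n$. As $(S_n)$ is not tight, $c\ne0$, and so $|S_n|\to\infty$ in probability.

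Otherwise there is $\beta\in(0,1/2]$ such that, for each $z>0$, some $r$ satisfies $\Prob(|S_r-c_r|\ge z)\ge2\beta$. For this $r$, the law $\mu_r$ meets the hypothesis of Lemma~\ref{lem:conc} with $a=c_r$ or $a=c_r-z$. Fix $y,\eps>0$ and $K\in\N$. Take $x$ from Lemma~\ref{lem:sandwich} with $m=K+1$, and then take $r$ for $z=2(x+y)$. For $n\ge Kr$, the choice $\bl=(n-Kr,r,\dots,r)$ yields
$$ \Prob(-y<S_n\le y)\ \le\ \Prob(-y-x<T_m\le y+x)+2\eps\ \le\ (2\beta K)^{-1/2}+2\eps. $$
Since $K$ and $\eps$ are arbitrary, again $|S_n|\to\infty$ in probability.

Finally, Lemma~\ref{lem:sandwich} with $y=\pm x$ shows that the difference in (D) is at most $\eps+\sum_{j\in J}\Prob(|S_{t_j}|\le x)$. This proves (D).
\end{proof}

We turn to MRWs. Let $d$ be the period of the driving chain, and let $\|\cdot\|$ denote the supremum over measurable sets. The following facts are standard \cite[Chapters 5, 13 and 17]{MT}. The normalized restriction $\pi_0$ of $\pi$ to a cyclic class satisfies
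$$ \pi_0P^d=\pi_0,\qquad \pi=\frac1d\sum_{r=0}^{d-1}\pi_0P^r,\qquad \|P^{nd}(s,\cdot)-\pi_0\|\to0\quad\text{for $\pi_0$-almost all }s. $$
For every initial law $\lambda$ and every measurable $A$,
\begin{equation}\label{eq:Harris}
\Big\|\frac1d\sum_{r=0}^{d-1}\lambda P^{nd+r}-\pi\Big\|\to0,\qquad\frac1n\sum_{k=1}^n\1_A(M_k)\to\pi(A)\quad\Prob_\lambda\text{-a.s.}
\end{equation}
We also use a theorem of Alsmeyer and Mukherjee \cite[Theorem 3.1]{AM}: if the driving chain is stationary and ergodic, then $(S_n)_{n\ge0}$ is tight iff $X_1=g(M_1)-g(M_0)$ a.s.\ for some measurable $g$.

Put $I_n:=\1_{\{S_n>0\}}$. If $|S_n|\to\infty$ in probability and $Y$ ranges over a tight family, then
\begin{equation}\label{eq:perturb}
\sup_Y\Prob\big(I_n\ne\1_{\{S_n+Y>0\}}\big)\ \le\ \sup_Y\Prob(|S_n|\le|Y|)\ \to\ 0.
\end{equation}

\begin{Lemma}\label{lem:HarrisD}
In the setting of Theorem~\ref{thm:MRW}, the following hold for every $\lambda$.
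\begin{itemize}
\item[(i)] For each $m$, the difference $\Erw_\lambda(I_{n_1}\cdots I_{n_m})-\Erw_\pi(I_{n_1}\cdots I_{n_m})$ tends to $0$ as $\min_jn_j\to\infty$.
\item[(ii)] $\Erw_\lambda|I_{n+1}-I_n|\to0$.
\item[(iii)] $(S_n)_{n\ge0}$ has property (D) under $\Prob_\lambda$.
\end{itemize}
\end{Lemma}

\begin{proof}
Under $\Prob_{\pi_0}$, the increments of $(S_{kd})_{k\ge0}$ are stationary. They are strongly mixing, because the Markov property gives
$$ \alpha(q)\ \le\ \int\|P^{qd}(s,\cdot)-\pi_0\|\,\pi_0(ds)\ \to\ 0. $$
The $X_n$ are tight under $\Prob_{\pi_0}$, since $\pi_0\le d\pi$. Furthermore, the law of $S_n$ under $\Prob_\pi$ is the average over $0\le r<d$ of the laws of $S_{n+r}-S_r$ under $\Prob_{\pi_0}$. Tightness of $(S_{kd})$ under $\Prob_{\pi_0}$ would thus imply tightness of $(S_n)$ under $\Prob_\pi$, which contradicts nontriviality. So Lemma~\ref{lem:mixingD} applies to $(S_{kd})$. By the same observations, $|S_n|\to\infty$ in probability under both $\Prob_{\pi_0}$ and $\Prob_\pi$.

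(i) Given $\eps>0$, choose $k$ with $\|d^{-1}\sum_{r<d}\lambda P^{k+r}-\pi\|\le\eps$. Let $\nu$ be uniform on $\{k,\dots,k+d-1\}$ and independent of the MRW. Put $X_n':=X_{\nu+n}$, with partial sums $S_n'$. The law of $(X_n')$ under $\Prob_\lambda$ is within $\eps$ of the law of $(X_n)$ under $\Prob_\pi$. For $n\ge k+d$ we have $S_n=S_\nu+S'_{n-\nu}$, hence $|S_n-S_n'|\le|S_\nu|+\sum_{0\le j<k+d}|X'_{n-j}|$. For any $y>0$ it follows that
$$ \Prob_\lambda\big(I_n\ne\1_{\{S_n'>0\}}\big)\ \le\ \Prob_\lambda(|S_\nu|>y)+\Prob_\pi\Big(|S_n|\le y+\sum_{0\le j<k+d}|X_{n-j}|\Big)+\eps. $$
The middle term tends to $0$ by \eqref{eq:perturb}. Letting $y\to\infty$, we see that the left side has upper limit at most $\eps$. The modulus of the difference in (i) therefore has upper limit at most $(m+1)\eps$.

(ii) This holds for $\lambda=\pi$ by \eqref{eq:perturb}. It extends to all $\lambda$ by (i), because $|I_{n+1}-I_n|=I_n+I_{n+1}-2I_nI_{n+1}$.

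(iii) Let $\mu_l$ be the law of $S_{d\lfloor l/d\rfloor}$ under $\Prob_{\pi_0}$, and put $t_j':=d\sum_{i\le j}\lfloor l_i/d\rfloor$. By (D) for $(S_{kd})$, the limit relation (D) holds under $\Prob_{\pi_0}$ with $S_{t_j'}$ in place of $S_{t_j}$. Since $0\le t_j-t_j'<md$, the differences $S_{t_j}-S_{t_j'}$ form a tight family. So (D) holds under $\Prob_{\pi_0}$ by \eqref{eq:perturb}, and then under $\Prob_\lambda$ by (i).
\end{proof}

\section{Proof of Theorem \ref{thm:SA} and Theorem \ref{thm:MRW}(a)--(c)}\label{sec:ac}

Let $\mathfrak S_m$ be the symmetric group, and let $C(\sigma)$ be the set of cycles of $\sigma\in\mathfrak S_m$. Spitzer's combinatorial lemma \cite[Theorem 2.2]{Spitzer} states that, for real $x_1,\dots,x_m$, the quantities
$$ \max_{j\le m}\big(x_{\sigma(1)}+\dots+x_{\sigma(j)}\big)^+\qquad\text{and}\qquad\sum_{c\in C(\sigma)}\Big(\sum_{i\in c}x_i\Big)^+ $$
take the same values with the same multiplicities as $\sigma$ runs through $\mathfrak S_m$. Apply it to the numbers $\eps-x_i$, with $\eps>0$ small, and count the zeros. This gives
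\begin{equation}\label{eq:comb}
\sum_{\sigma\in\mathfrak S_m}\ \prod_{j=1}^m\1_{\{x_{\sigma(1)}+\dots+x_{\sigma(j)}>0\}}\ =\ \sum_{\sigma\in\mathfrak S_m}\ \prod_{c\in C(\sigma)}\1_{\{\sum_{i\in c}x_i>0\}}.
\end{equation}
Put $\Delta_n:=\{\bl\in\N^m:l_1+\dots+l_m\le n\}$, a set with $\binom nm$ elements. With $l(c):=\sum_{i\in c}l_i$, define
$$ b_{n,m}\ :=\ \frac1{m!}\sum_{\sigma\in\mathfrak S_m}\ \sum_{\bl\in\Delta_n}\ \prod_{c\in C(\sigma)}p_{l(c)}. $$

\begin{Lemma}\label{lem:moments}
If (D) holds, then $\Erw\binom{N_n}{m}=b_{n,m}+o(n^m)$ for each $m\in\N$.
\end{Lemma}

\begin{proof}
For fixed $n_0$, only $O(n^{m-1})$ elements of $\Delta_n$ have a coordinate below $n_0$. So (D) gives
$$ \Erw\binom{N_n}m=\sum_{\bl\in\Delta_n}\Prob(S_{t_1}>0,\dots,S_{t_m}>0)=\sum_{\bl\in\Delta_n}\Prob(T_1>0,\dots,T_m>0)+o(n^m). $$
The set $\Delta_n$ is invariant under permutations of the coordinates, so we may average the last sum over all orderings of $\xi_1,\dots,\xi_m$. By \eqref{eq:comb} and independence, that sum equals
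$$ \frac1{m!}\sum_{\sigma\in\mathfrak S_m}\ \sum_{\bl\in\Delta_n}\ \prod_{c\in C(\sigma)}\Prob\Big(\sum_{i\in c}\xi_i>0\Big). $$
By (D) once more, $\Prob(\sum_{i\in c}\xi_i>0)-p_{l(c)}\to0$ uniformly as $l(c)\to\infty$.
\end{proof}

\begin{Lemma}\label{lem:embedded}
In the setting of Theorem~\ref{thm:MRW}, as $t\to\infty$,
$$ \sum_{1\le k\le t}\Prob_\lambda(S_{\tau_k(A)}>0)\ =\ \pi(A)\sum_{1\le k\le t/\pi(A)}\Prob_\lambda(S_k>0)+o(t). $$
\end{Lemma}

\begin{proof}
Put $w_k:=\1_A(M_k)-\pi(A)$ and fix $h\in\N$. The sum $\sum_{k=1}^nI_kw_k$ differs by at most $2h$ from $h^{-1}\sum_{r=1}^h\sum_{k=1}^nI_{k+r}w_{k+r}$. By Lemma~\ref{lem:HarrisD}(ii), replacing $I_{k+r}$ by $I_k$ costs $o(n)$ in $L^1$. With $\psi_h(s):=h^{-1}\Erw_s|w_1+\dots+w_h|$, the Markov property and \eqref{eq:Harris} give
$$ \limsup_{n\to\infty}\frac1n\Erw_\lambda\Big|\sum_{k=1}^nI_kw_k\Big|\ \le\ \lim_{n\to\infty}\frac1n\sum_{k=1}^n\Erw_\lambda\psi_h(M_k)\ =\ \int\psi_h\,d\pi. $$
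The right side tends to $0$ as $h\to\infty$, again by \eqref{eq:Harris}. Now let $n=\lfloor t/\pi(A)\rfloor$, and let $\Lambda$ be the number of visits to $A$ at times $1,\dots,n$. Then $\sum_{k=1}^nI_k\1_A(M_k)=\sum_{k=1}^\Lambda I_{\tau_k(A)}$ and $\Erw_\lambda|\Lambda-t|=o(t)$. Taking expectations completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SA}]
Property (D) holds by Lemmas~\ref{lem:mixingD} and \ref{lem:HarrisD}. Let $R_n$ have the law $(u_kv_{n-k})_{0\le k\le n}$. From \eqref{eq:uv} and $\frac1k\binom ks=\frac1s\binom{k-1}{s-1}$ we obtain the identity of formal power series
$$ \sum_{n\ge0}z^n\,\Erw(1+t)^{R_n}=\frac1{1-z}\exp\Big(\sum_{k\ge1}\frac{p_kz^k}{k}\big((1+t)^k-1\big)\Big)=\frac1{1-z}\exp\Big(\sum_{s\ge1}\frac{t^s}{s}a_s(z)\Big), $$
where
$$ a_s(z)\ :=\ \sum_{k\ge1}\binom{k-1}{s-1}p_kz^k\ =\ \sum_{l_1,\dots,l_s\ge1}p_{l_1+\dots+l_s}\,z^{l_1+\dots+l_s}. $$
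By the cycle index formula, the coefficient of $t^m$ in the last exponential equals $\frac1{m!}\sum_\sigma\prod_{c\in C(\sigma)}a_{|c|}(z)$. Hence $\Erw\binom{R_n}m=b_{n,m}$. Lemma~\ref{lem:moments} now yields $\Erw(N_n/n)^m-\Erw(R_n/n)^m\to0$ for every $m$, and the Weierstrass approximation theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of the equivalence of (a)--(c)]
For MRWs, (b) and (c) are equivalent by Lemma~\ref{lem:embedded}. The rest of the argument covers both models. Taking expectations shows that (a) implies (c).

Assume (c). In $b_{n,m}$ we replace the factors $p_{l(c)}$ by $\rho$, one cycle at a time. Let $|c|=s$, and fix the $l_i$ with $i\notin c$, for which there are at most $n^{m-s}$ choices. The other factors are then constants in $[0,1]$. Summing $p_{l(c)}-\rho$ over the remaining coordinates gives, for some $n'\le n$, a sum which Abel summation bounds by
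$$ \Big|\sum_{k\le n'}\binom{k-1}{s-1}(p_k-\rho)\Big|\ \le\ 2n^{s-1}\max_{j\le n}\Big|\sum_{k\le j}(p_k-\rho)\Big|\ =\ o(n^s). $$
So each replacement costs $o(n^m)$, and Lemma~\ref{lem:moments} gives
$$ \lim_{n\to\infty}\Erw(N_n/n)^m\ =\ \frac1{m!}\sum_{\sigma\in\mathfrak S_m}\rho^{|C(\sigma)|}\ =\ \frac{\rho(\rho+1)\cdots(\rho+m-1)}{m!}. $$
These are the moments of $AS(\rho)$, also for $\rho\in\{0,1\}$. Thus (a) holds.
\end{proof}

\section{The strong Spitzer condition: Proof of Theorem \ref{thm:MRW}(d)}\label{sec:strong}

The passage from (c) to (d) is a Tauberian argument. It rests on the fact that a random walk is unlikely to cross a level in the direction opposite to the median of its steps.

\begin{Lemma}\label{lem:crossing}
Let $W,Z_0,\dots,Z_K$ be independent, with the $Z_k$ identically distributed, and put $T:=W+Z_1+\dots+Z_K$. Then
\begin{align*}
\Prob(T\le0<T+Z_0)\ &\le\ K^{-1/2}\qquad\text{if }\Prob(Z_0\le0)\ge1/2,\\
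\Prob(T+Z_0\le0<T)\ &\le\ K^{-1/2}\qquad\text{if }\Prob(Z_0\ge0)\ge1/2.
\end{align*}
\end{Lemma}

\begin{proof}
Consider the first case and put $\beta(z):=\Prob(Z_0\ge z)$. For $z>0$ we have $\beta(z)\le1/2\le\Prob(Z_0\le0)$, so Lemma~\ref{lem:conc} with $a=0$ gives
$$ \Prob(-z<T\le0)\ \le\ (2K\beta(z))^{-1/2}. $$
Write $Z_0=F^{-1}(1-U)$, where $F$ is its distribution function and $U$ is uniform on $(0,1)$. Then $\beta(Z_0)\ge U$, and $Z_0>0$ implies $U\le1/2$. Conditioning on $Z_0$, we find
$$ \Prob(T\le0<T+Z_0)\ \le\ \int_0^{1/2}(2Ku)^{-1/2}\,du\ =\ K^{-1/2}. $$
The second case follows by applying this argument to $-W$ and the $-Z_k$, with the interval $[-z,0)$ in place of $(-z,0]$.
\end{proof}

\begin{Lemma}\label{lem:Tauber}
Assume (D). There are signs $s_r\in\{-1,1\}$, $r\in\N$, such that for every $\delta>0$ one can find $K,n_0\in\N$ with
\begin{equation}\label{eq:Tauber}
s_r\,(p_{n+r}-p_n)\ \ge\ -\delta\qquad\text{for all }r\ge1\text{ and }n\ge\max(n_0,Kr).
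\end{equation}
\end{Lemma}

\begin{proof}
Put $s_r:=-1$ if $\mu_r((-\infty,0])\ge1/2$, and $s_r:=1$ otherwise. Choose $K\ge4/\delta^2$. For $n\ge Kr$, take $m=K+2$ and $\bl=(n-Kr,r,\dots,r)$, so that $t_{K+1}=n$ and $t_{K+2}=n+r$. By (D), there is $n_0$, not depending on $r$, such that for $n\ge n_0$
$$ |p_n-\Prob(T_{K+1}>0)|\le\delta/4\qquad\text{and}\qquad|p_{n+r}-\Prob(T_{K+2}>0)|\le\delta/4. $$
If $s_r=-1$, Lemma~\ref{lem:crossing} with $W=\xi_1$ gives
$$ p_{n+r}-p_n\ \le\ \Prob(T_{K+1}\le0<T_{K+2})+\delta/2\ \le\ \delta. $$
If $s_r=1$, the second bound of that lemma gives $p_n-p_{n+r}\le\delta$.
\end{proof}

The sign in \eqref{eq:Tauber} may vary with $r$, so this is not the classical condition of slow decrease. It nevertheless suffices. Put $\Sigma(t):=\sum_{1\le k\le t}p_k$ and, in analogy with P\'olya's maximal and minimal densities,
$$ \rho^*:=\sup_{c>1}\,\limsup_{t\to\infty}\frac{\Sigma(ct)-\Sigma(t)}{(c-1)t},\qquad\rho_*:=\inf_{c>1}\,\liminf_{t\to\infty}\frac{\Sigma(ct)-\Sigma(t)}{(c-1)t}. $$

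\begin{Prop}\label{prop:Polya}
If (D) holds, then $\limsup_np_n=\rho^*$ and $\liminf_np_n=\rho_*$.
\end{Prop}

\begin{proof}
We use only the conclusion of Lemma~\ref{lem:Tauber}, which also holds for $(1-p_n)$ with the opposite signs. It is therefore enough to treat the upper limit, and $\rho^*\le\limsup_np_n$ is clear.

Fix $\delta\in(0,1)$ and take $K,n_0$ as in \eqref{eq:Tauber}. For large $n$, put
$$ h:=\lfloor n/(K+1)\rfloor,\qquad w:=\lfloor\delta h\rfloor,\qquad G:=\{n-h,\dots,n+h\}. $$
Then \eqref{eq:Tauber} holds at every $k\in G$ for every $r\le h$, because $n-h\ge Kh$.

We first show that $p_k$ is close to a local average for most $k\in G$. Since $|y|\le y+2\delta$ for $y\ge-\delta$, telescoping gives
$$ \sum_{k\in G}|p_{k+r}-p_k|\ \le\ s_r\sum_{k\in G}(p_{k+r}-p_k)+2\delta|G|\ \le\ r+2\delta|G|\qquad(1\le r\le h). $$
Hence $\bar p_k:=w^{-1}(p_{k+1}+\dots+p_{k+w})$ satisfies
\begin{equation}\label{eq:average}
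\sum_{k\in G}|\bar p_k-p_k|\ \le\ \delta h+2\delta(2h+1).
\end{equation}
Moreover,
\begin{equation}\label{eq:window}
\limsup_{n\to\infty}\ \max_{k\in G}\bar p_k\ \le\ \rho^*.
\end{equation}
Indeed, for any choice of $k=k(n)\in G$, every subsequence has a further subsequence along which $(k+w)/k\to c$ for some $c\in(1,\infty)$. Along it, $\bar p_k=(\Sigma(ck)-\Sigma(k))/((c-1)k)+o(1)$.

Next we compare $p_n$ with its neighbours. Let $1\le r\le h$. If $s_r=1$, then \eqref{eq:Tauber} at $n$ gives $p_n\le p_{n+r}+\delta$. If $s_r=-1$, then \eqref{eq:Tauber} at $n-r$ gives $p_n\le p_{n-r}+\delta$. In either case,
$$ p_n-\rho^*\ \le\ (p_{n-r}-\rho^*)^++(p_{n+r}-\rho^*)^++\delta. $$
Averaging over $r$ and using \eqref{eq:average} and \eqref{eq:window}, we arrive at
$$ p_n-\rho^*\ \le\ \frac1h\sum_{k\in G}|p_k-\bar p_k|+\frac1h\sum_{k\in G}(\bar p_k-\rho^*)^++\delta\ \le\ 6\delta+o(1). $$
Let $n\to\infty$ and then $\delta\to0$.
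\end{proof}

\begin{proof}[Completion of the proofs of Theorems \ref{thm:MRW} and \ref{thm:mixing}]
Clearly (d) implies (c). Conversely, (c) means $\Sigma(t)=\rho t+o(t)$, so that $\rho_*=\rho^*=\rho$. Since both models have property (D), Proposition~\ref{prop:Polya} gives (d). For MRWs, (d) does not involve $A$, and it does not depend on $\lambda$ by Lemma~\ref{lem:HarrisD}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limsup}]
Under $\Prob_i$, the sequence $(S_{\tau_n(i)})_{n\ge1}$ is an ordinary random walk, so Proposition~\ref{prop:Polya} applies to it as well as to $(S_n)$. By Lemma~\ref{lem:embedded}, passing to this walk replaces $\Sigma(t)$ by $\pi_i\Sigma(t/\pi_i)+o(t)$, where $\pi_i=\pi(\{i\})$. This changes neither $\rho_*$ nor $\rho^*$.
\end{proof}

\begin{Rem}\label{rem:onesided}
Lemma~\ref{lem:crossing} has no two-sided version. Let $W=0$, and let $Z_k$ equal $1$ with probability $1-1/K$ and $1-K$ otherwise. Then
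$$ \Prob(T\le0<T+Z_0)\ \ge\ \Prob(T=0,\,Z_0=1)\ =\ (1-1/K)^K\ \to\ e^{-1}. $$
This is the reason for the signs $s_r$, and for looking at both $p_{n-r}$ and $p_{n+r}$ above.
\end{Rem}

\section{Counterexamples}\label{sec:examples}

For a null recurrent chain on a countable set, we call a MRW nontrivial if there is no $g$ with $X_1=g(M_1)-g(M_0)$ $\Prob_i$-a.s.\ for all $i$.

\begin{Prop}\label{prop:null}
Every irreducible null recurrent chain on a countable set drives a nontrivial MRW for which, with $\lambda=\delta_i$ and $A=\{i\}$ for a given state $i$, assertion (b) holds with $\rho=1$ while (a), (c) and (d) hold with $\rho=0$.
\end{Prop}

\begin{proof}
We may take $\cS=\N_0$ and $i=0$. Null recurrence implies $M_n\to\infty$ in probability. So there are integers $1\le k_1\le k_2\le\dots$, tending to infinity, with $\Prob_0(M_n<k_n)\to0$. Put
$$ g(j):=\#\{n\ge1:k_n\le j\},\qquad X_n:=1-g(M_n)+g(M_{n-1}). $$
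Then $S_n=n-g(M_n)$ under $\Prob_0$. In particular $S_{\tau_k(0)}=\tau_k(0)>0$, which gives nontriviality and (b) with $\rho=1$. On the other hand, $M_n\ge k_n$ implies $g(M_n)\ge n$. Hence $\Prob_0(S_n>0)\to0$, and (a), (c) and (d) hold with $\rho=0$.
\end{proof}

\begin{Example}
Under null recurrence, (c) implies neither (a) nor (d). Let $(M_n)$ be simple symmetric random walk on $\mathbb Z$ started at $0$. With $g(j):=(-1)^jj^4$, put $X_n:=1+g(M_n)-g(M_{n-1})$, so that $S_n=n+(-1)^nM_n^4$. Then $p_n=1$ for even $n\ge2$, while $p_n=\Prob(M_n^4<n)\to0$ along odd $n$. So (c) holds with $\rho=1/2$, but $p_n$ does not converge and $N_n/n\to1/2$ in probability.
\end{Example}

\begin{Example}\label{ex:fgn}
Let $S_n=B_H(n)$, where $B_H$ is fractional Brownian motion with Hurst index $H\in(0,1)$. The increments are stationary and ergodic, and they do not form a coboundary. The sums are a MRW driven by the ergodic chain $M_n=(X_k)_{k\le n}$. We have $p_n=1/2$ for all $n\ge1$, and self-similarity gives
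$$ \lim_{n\to\infty}\Erw(N_n/n)^2\ =\ \int_0^1\!\!\int_0^1\Prob(B_H(s)>0,\,B_H(t)>0)\,ds\,dt. $$
As $H\uparrow1$, the correlation of $B_H(s)$ and $B_H(t)$ tends to $1$, so the integral tends to $1/2$. The second moment of $AS(1/2)$ is $3/8$. Thus (d) holds and (a) fails when $H$ is close to $1$.
\end{Example}

\begin{Example}\label{ex:max}
Let $M_0=1$, and let $M_1,M_2,\dots$ be i.i.d.\ on $\N$ with $\Prob(M_1\ge j)=1/j$. With an independent simple symmetric random walk $(W_n)$, put $S_n:=W_n+M_n^3-M_0^3$. This MRW is nontrivial. Its embedded walk $(W_{\tau_n(1)})$ is symmetric and nondegenerate, so (a)--(d) hold with $\rho=1/2$.

With probability tending to one, $\max_{1\le k\le n}M_k$ exceeds $n^{3/4}$ and is attained only once. Indeed, a tie above $n^{3/4}$ has probability at most $n^2\sum_{j>n^{3/4}}j^{-4}\to0$. On this event, for large $n$, the largest $M_k^3$ exceeds all the others by more than $n^{3/2}$, whereas $|W_k-W_l|\le n$ for $k,l\le n$. So $(S_k)_{0\le k\le n}$ and $(M_k)_{1\le k\le n}$ attain their maxima at the same unique time. By exchangeability, this time divided by $n$ converges in law to the uniform distribution on $(0,1)$, and not to $AS(1/2)$. Replacing $S_n$ by $-S_n$ gives the same conclusion for the position of the minimum.
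\end{Example}

\end{document}
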